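\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\poly}{\operatorname{poly}(n)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Almost all self-converse mixed graphs are determined by their generalized spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A mixed graph is \emph{self-converse} if reversing all its arcs gives an isomorphic mixed graph. Its \emph{generalized spectrum} consists of the spectra of $A$ and $J-I-A$, where $A$ is its Hermitian adjacency matrix. Wang, Qiu, Qian and Wang studied which self-converse mixed graphs are determined, within this class, by their generalized spectrum, under a square-freeness hypothesis on the walk matrix. We prove that almost all of them are so determined, with no arithmetic hypothesis. The recent proof of the corresponding theorem for undirected graphs rests on Seidel switching, which is not available here. We replace it by a sieve for bounded random variables, built from auxiliary polynomials.
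\end{abstract}

\section{Introduction}

Let $G$ be a mixed graph on $[n]$, that is, a simple graph in which some edges have been replaced by arcs. Its \emph{Hermitian adjacency matrix} $A(G)$ \cite{LL,GM} has $(u,v)$-entry $1$ for an undirected edge, $i$ for an arc from $u$ to $v$, $-i$ for an arc from $v$ to $u$, and $0$ otherwise. The \emph{generalized spectrum} of $G$ is the pair formed by the spectra of $A(G)$ and $J-I-A(G)$. Reversing all arcs preserves this pair, so it can determine $G$ only if $G$ is \emph{self-converse}, meaning isomorphic to its reversal. As in \cite{WQQW}, a self-converse $G$ is \emph{determined by its generalized spectrum} (DGS) if every self-converse mixed graph with the same generalized spectrum is isomorphic to $G$.

Haemers conjectured that almost all undirected graphs are determined by their adjacency spectrum \cite{vDH,Hae}. Wang and Xu \cite{WX} introduced an arithmetic approach to the generalized spectrum, based on the \emph{walk matrix} $W=[e,Ae,\dots,A^{n-1}e]$, where $A=A(G)$ and $e$ is the all-one vector. Wang \cite{Wang} proved that an undirected graph is DGS when $2^{-\lfloor n/2\rfloor}\det W$ is odd and square-free. For mixed graphs the following is known.

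\begin{theorem}[\cite{WQQW}]\label{thm:source}
Let $G$ and $H$ be self-converse with the same generalized spectrum. If $2^{-\lfloor n/2\rfloor}\det W(G)$ is square-free in $\Z[i]$, then $A(H)=U^*A(G)U$ for a unitary matrix $U$ such that $Ue=e$ and $(1+i)U$ is Gaussian integral.
\end{theorem}

It is conjectured in \cite{WQQW} that this hypothesis makes $G$ DGS. In the computations reported there, the proportion of DGS graphs is $0.914$, $0.852$, $0.832$ for $n=4,5,6$, while the hypothesis holds for only $0.054$ of the graphs with $n=6$. This leaves the behaviour of a typical self-converse mixed graph open. For undirected graphs that question was recently settled.

\begin{theorem}[\cite{Xiang}]\label{thm:xiang}
Almost all undirected graphs are DGS.
\end{theorem}

Our main result answers it for mixed graphs.

\begin{theorem}\label{thm:main}
The proportion of self-converse mixed graphs of order $n$ that are DGS tends to $1$ as $n\to\infty$. This holds for both labeled and unlabeled graphs.
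\end{theorem}

Undirected graphs form a vanishing proportion of the self-converse ones, and the proof of Theorem~\ref{thm:xiang} meets two obstacles in the larger class. First, that proof uses Seidel switching to replace $e$ by a random vector independent of the matrix. Our distribution has no such symmetry. Instead we show that three polynomial conditions on one row of $A$ rarely hold modulo any large maximal ideal of $\Z[t]$. This is a statement of the type given by Ekedahl's sieve \cite{Ek}, whose usual proof needs variables that range over long intervals. We prove it for bounded variables by an arithmetic form of the degree reduction of Guth and Katz \cite{GK}. Second, the lattice on which $A$ naturally acts is far from unimodular at $2$, the prime responsible for the factor $1+i$ in Theorem~\ref{thm:source}. We treat this prime through a block triangular form of $A$ modulo $2$.

Several other ideas come from earlier work. The obstruction by isotropic eigenvectors goes back to \cite{WX}. The view of $\operatorname{coker}W$ as a $\Z[t]$-module is that of Van Werde and Lvov \cite{LVW}. The overall plan, to exclude large ideals and bound the contribution of small ones, follows \cite{Xiang}, and Lemma~\ref{lem:bounded} is a counterpart of the theorem of Wang and Zhao \cite{WZ} on bounded levels. We also use decoupling \cite{CTV}, Odlyzko's bound \cite{Odl}, the counting approach to inverse Littlewood--Offord theory \cite{FJLS}, and short lists of dangerous primes as in \cite{NW}.

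Section 2 reduces the problem to bounding denominators. Section 3 proves the equidistribution results, and Section 4 proves the sieve. Theorem~\ref{thm:main} is proved in Section 5, and Section 6 contains final remarks.

\section{Unitary matrices and their levels}

A quantity is \emph{negligible} if it is $n^{-\omega(1)}$, and $\poly$ stands for $n^{O(1)}$. A prime ideal $\p$ of $\Z[t]$ is zero, principal or maximal. We call it \emph{odd} if $2\notin\p$, and \emph{horizontal} if it is generated by a nonconstant polynomial. Write $\F_\p$ for the fraction field of $\Z[t]/\p$ and $\lambda$ for the image of $t$. For maximal $\m$ put $q=q(\m)=|\F_\m|$. The \emph{corank of a matrix $T$ at $\p$} is $\dim\ker(\lambda-T)$ over $\F_\p$. We use three standard facts.

\begin{itemize}
\item[(F1)] The \emph{size} $h(\Phi)$ of a nonzero integer polynomial is its total degree plus the logarithm of its Mahler measure. Size is additive on products. For polynomials in $m$ variables it agrees with $\deg\Phi+\log\|\Phi\|_1$ up to a factor $O(m)$ \cite[Section 1.6]{BG}.
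\item[(F2)] If $g_1,g_2\in\Z[t]$ are coprime, then $\sum_{\m\ni g_1,g_2}\log q(\m)\le\log|\operatorname{Res}(g_1,g_2)|\le h(g_1)h(g_2)$.
\item[(F3)] Let $T$ be self-adjoint for a nondegenerate diagonal form over a field. Delete one coordinate, leaving a matrix $T'$ and a column $b$. If $b\not\perp\ker T'$, then $\ker T=\ker T'\cap b^\perp$. Otherwise $\ker T\supseteq\ker T'$. In this case the dimension increases by one if some vector of $\ker T$ is nonzero at the deleted coordinate, and is unchanged if not.
\end{itemize}

Let $\mathcal G(\sigma)$ be the set of mixed graphs that the permutation $\sigma$ maps to their reversal. The count below is the one used to enumerate self-converse digraphs \cite{HP}.

\begin{lemma}\label{lem:model}
Choose a pair $(\sigma,G)$ with $G\in\mathcal G(\sigma)$ uniformly at random. The isomorphism class of $G$ is uniform among the self-converse classes. With probability $1-o(1)$, $\sigma$ is an involution with between $\sqrt n/2$ and $\sqrt n$ fixed points.
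\end{lemma}
\begin{proof}
Each class gives $(n!/|\!\operatorname{Aut}G|)\cdot|\!\operatorname{Aut}G|=n!$ pairs. View a mixed graph as a set of ordered pairs. Then $\log_2|\mathcal G(\sigma)|$ is the number of orbits of $(u,v)\mapsto(\sigma v,\sigma u)$. Suppose that $\sigma$ has $k$ cycles of length two and that $\sigma^2$ moves $s$ points. Exactly $2k$ ordered pairs are fixed, and at least $s(n-1)$ lie in orbits of length at least $3$. So there are at most $\binom n2+k-s(n-1)/6$ orbits, with equality for $s=0$. At most $n^s$ such $\sigma$ have given $2$-cycles, so non-involutions contribute $o(1)$.

Involutions with $f=n-2k$ fixed points have total weight $2^{\binom n2}n!/(k!f!)$. Passing from $f$ to $f+2$ multiplies this by $k/((f+1)(f+2))$. Hence $f$ is concentrated near $\sqrt{n/2}$.
\end{proof}

From now on $\sigma$ is such an involution, with $k$ transpositions and $f$ fixed points, and $G$ is uniform in $\mathcal G(\sigma)$. All estimates are uniform in $\sigma$. The orbits of $\sigma$ are called \emph{fixed sites} and \emph{pair sites}. Since $\overline A=P_\sigma AP_\sigma$, the matrix $A$ preserves the real lattice
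\[
L=L_\sigma=\{x\in\Z[i]^n:\ \bar x=P_\sigma x\}.
\]
Choosing one vertex in each pair identifies $L$ with $\Z^f\oplus\Z[i]^k=\Z^f\oplus(\Z^2)^k$. Basis vectors are thus of three \emph{types}: fixed, real and imaginary. The form $\ip xy=x^*y$ has Gram matrix $\Gamma=I_f\oplus2I_{2k}$, and $A$ acts as the self-adjoint operator
\begin{equation}\label{eq:A}
A=\begin{pmatrix}B&2X\\X^{\mathsf T}&Y\end{pmatrix}.
\end{equation}
Here $B$ is the adjacency matrix of a uniform random graph on $f$ vertices. Each $1\times2$ block $X_{wu}$ is uniform in $\{0,1,i,-i\}\subset\Z^2$. The matrix $Y$ is symmetric. Its $2\times2$ blocks $Y_{uv}$ with $u<v$ are the maps $z\mapsto az+a'\bar z$, and its diagonal blocks are the maps $z\mapsto a\bar z$, where $a,a'$ are uniform in $\{0,1,i,-i\}$. All these choices are independent.

Each of the four entries of $Y_{uv}$ can be changed by $2$ without changing the other three, through one of the following exchanges of $(a,a')$:
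\begin{equation}\label{eq:toggle}
(0,0)\leftrightarrow(1,1),\quad(0,0)\leftrightarrow(i,i),\quad(0,0)\leftrightarrow(-i,i),\quad(1,0)\leftrightarrow(0,1).
\end{equation}

Let $t$ act on $L$ as $A$, and put $N=L/\Z[t]e$. The quadratic form $Q(x)=(\ip ex^2-\ip xx)/2$ is integral on $L$. A maximal ideal $\m$ is \emph{bad} if some nonzero $v\in\F_\m\otimes L$ satisfies
\[
Av=\lambda v,\qquad\ip ev=0,\qquad Q(v)=0.
\]
For odd $\m$ the last condition may be replaced by $\ip vv=0$.

If $H$ has the same generalized spectrum as $G$, there is a unitary $U$ with $Ue=e$ and $U^*AU=A(H)$. When $\det W(G)\ne0$ we have $U=W(G)W(H)^{-1}$ \cite[Section 2]{WQQW}. The next lemma controls the \emph{level} of $U$, the least common denominator of its entries.

\begin{lemma}\label{lem:level}
Suppose that $\det W(G)\neq0$ and that $H$ is self-converse. Let $m$ be a positive integer that annihilates the localization $N_\m$ for every bad $\m$. Then $4mU$ is Gaussian integral.
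\end{lemma}
\begin{proof}
An automorphism of $H$ fixes the columns of the invertible matrix $W(H)$, so it is trivial. Hence $H\in\mathcal G(\tau)$ for some $\tau$ with $\tau^2=1$, and $\overline U=P_\sigma UP_\tau$. Therefore $L'=UL_\tau$ is a lattice in $\mathbb Q\otimes L$. It is $A$-invariant and contains $e$, and both $\ip\cdot\cdot$ and $Q$ are integral on it. In particular $L'\subseteq(\Z[t]e)^*$, where the star denotes the dual lattice. So $D=(L'+L^*)/L^*$ embeds in the dual of $N$.

Suppose $D_\m\ne0$, where $\m=(p,\varphi)$ with $\varphi$ monic, and put $\OO=\Z[t]/(\varphi)$. The module $(L'+L)/L$ maps onto $D$, so it has nonzero $\m$-torsion. After tensoring with $\OO$, this torsion contains a $\lambda$-eigenvector of $A$. Represent it by $x\in\OO\otimes L'$. Then $v=px$ lies in $\OO\otimes L$ and is a nonzero eigenvector modulo $p$. Also $\ip ev=p\ip ex$ and $Q(v)=p^2Q(x)$ vanish modulo $p$. Thus $\m$ is bad.

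It follows that $mD=0$, so $2mL'\subseteq L$. Finally $2\Z[i]^n\subseteq L_\tau+iL_\tau$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Fix $\ell$. With probability $1-o(1)$, every unitary $U$ such that $Ue=e$, $\ell U$ is Gaussian integral and $U^*AU$ has entries in $\{0,1,\pm i\}$ is a permutation matrix.
\end{lemma}
\begin{proof}
We work in the original complex coordinates. Every row and column of $U$ has sum $1$ and at most $\ell^2$ nonzero entries. Call a column \emph{trivial} if it is a standard basis vector, and suppose that $s\ge1$ columns are nontrivial. Up to the order of the columns there are $n^{O_\ell(s)}$ such matrices.

Take a nontrivial column $x$ and a column $x'$ whose supports meet no common site, where $x'$ is not the basis vector of a fixed vertex. Then $x^*Ax'$ is a sum of $O_\ell(1)$ independent terms $c_1a+c_2\bar a$, one for each orbit $\{(u,v),(\sigma u,\sigma v)\}$ that meets $\operatorname{supp}x\times\operatorname{supp}x'$. Each term can be $0$, and no term is identically $0$. Their values at $a=1$ add up to $1$.

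Suppose that $x^*Ax'$ always lies in $\{0,1,\pm i\}$. Then so does each term, and some term takes the value $1$. Since $2$ and $1\pm i$ are not allowed, there is no other term. So $\operatorname{supp}x\times\operatorname{supp}x'$ lies in one orbit, contrary to the choice of $x$ and $x'$. Hence $x^*Ax'$ is allowed with probability at most $1-c_\ell$ for some $c_\ell>0$.

A greedy choice gives $\Omega_\ell(sn)$ such pairs $(x,x')$ that involve disjoint sets of variables. So each $U$ succeeds with probability $e^{-\Omega_\ell(sn)}$, and a union bound finishes the proof.
\end{proof}

\section{Some equidistribution results}

Put $\beta=1/60$ and $\gamma=1/200$. In this section and the next, $A$ may be replaced by the operator obtained by deleting any given set of fixed sites and at most $\log^2n$ given pair sites. Let $\mathcal A\subset M_2(\Z)$ be the ring generated by $z\mapsto iz$ and $z\mapsto\bar z$. It contains $2M_2(\Z)$ and the map that exchanges the two coordinates. If $M$ is a $\Z[t]$-module and $V\in M\otimes L$, then $V_u\in M^2$ for a pair site $u$, and $V_w\in M$ for a fixed site $w$.

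\begin{proposition}\label{prop:key}
Fix the diagonal blocks of $Y$, a set $I$ of at least $k/20$ pair sites, and at most $\log^2n$ vectors $y_l\in L$. The following holds with probability $1-O(e^{-n^{2/3}})$.

Let $M$ be any $\Z[t]$-module with $|M|\le e^{n^\beta}$, and suppose that $(t-A)V=\tau$, where $\tau\in M\otimes L$ agrees outside $n^\beta$ sites with some $\sum g_ly_l$, $g_l\in M$. Let $\Lambda\subseteq M^2$ be the $\mathcal A[t]$-module generated by the $V_u$. Then $\Lambda$ contains all $\tau_u$ and all $(V_w,0)$. Moreover, every character $\chi$ of $M^2$ that is nontrivial on $\Lambda$ satisfies $\re\chi(V_u)\le0$ for at least $|I|/3$ sites $u\in I$.
\end{proposition}
\begin{proof}
Put $\Omega=M^2$. There are $\exp(O(n^{1/2+\beta}))$ choices for $M$, $\tau$, the fixed part $V_F$ of $V$, a subgroup of $\Omega$ and a character of $\Omega$. We take a union bound over them. The pair part $V_P$ satisfies
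\begin{equation}\label{eq:pair}
(t-Y)V_P=\tau_P+X^{\mathsf T}V_F.
\end{equation}
So each site of the right side lies in $\Lambda$. For a given $\Lambda$ with $(V_w,0)\notin\Lambda$, this has probability $e^{-\Omega(n)}$. The first assertion follows.

Now fix $X$. For every possible value $Y'$ of an off-diagonal block, including $Y'=1$, comparison with the value $0$ gives
\begin{equation}\label{eq:fourier}
|\E\chi(Y_{uv}g)|\le1-\tfrac1{32}\bigl(1-\re\chi(Y'g)\bigr)\qquad(g\in\Omega).
\end{equation}

\noindent\textbf{Claim.} Except with probability $e^{-\Omega(n^{0.7})}$, every solution of \eqref{eq:pair} admits a subgroup $\Lambda'$ of the group generated by the $V_u$, and a set $T$ of at most $3n^{0.9}$ pair sites, such that $V_u\in\Lambda'$ for $u\notin T$ and
\begin{equation}\label{eq:sample}
\sum_{v\in T}(1-\re\chi(V_v))\ge n^{0.1}/10\quad\text{whenever $\chi$ is nontrivial on $\Lambda'$.}
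\end{equation}

Put $\kappa=n^{-1/5}$ and $\theta=n^{-1/3}$. Let $\nu_u$ be the law of $\sum_{v<u}\zeta_vV_v$, where the $\zeta_v$ are independent, equal to $\pm1$ with probability $\kappa$ each and to $0$ otherwise. Put $\rho_u=\nu_u(0)$. Expose the blocks $(Y_{uv})_{v<u}$ in decreasing order of $u$. By \eqref{eq:fourier} and Fourier inversion, a given $V_P$ solves \eqref{eq:pair} with probability at most $\prod_u\rho_u$.

Since $\hat\nu_u\ge0$, the function $d_u(g)=(1-\nu_u(g)/\rho_u)^{1/2}$ is even and subadditive. Also
\[
|\{g:d_u(g)^2\le\epsilon\}|\le\frac1{(1-\epsilon)\rho_u},\qquad\rho_{u+1}=\rho_u\bigl(1-2\kappa d_u(V_u)^2\bigr).
\]
Let $P_u=\{g:d_u(g)^2\le\theta\}$, which depends only on the $V_v$ with $v<u$. As $\rho_u\ge1/|\Omega|$, at most $n^{\beta+8/15}$ sites have $V_u\notin P_u$. Call $u$ \emph{flat} if $|P_u|\rho_u>3/4$. Choose the sites with $V_u\notin P_u$ first, and then sum over one $V_u$ at a time. This gives
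\[
\sum_{V_P}(4/3)^{\#\{u\text{ not flat}\}}\prod_u\rho_u\le(2n|\Omega|)^{n^{\beta+8/15}}(1-\theta)^{-n}=e^{O(n^{2/3})}.
\]
So we may assume that every solution has a flat site $u$ among the last $n^{0.7}$ sites.

Put $\Lambda'=P_u-P_u$. If $d_u(g)\le4\sqrt\theta$, then $P_u$ and $g+P_u$ both lie in $\{d_u\le5\sqrt\theta\}$. This set has fewer than $2|P_u|$ elements, so $g\in\Lambda'$. Since $d_u\le2\sqrt\theta$ on $\Lambda'$, it follows that $\Lambda'$ is a subgroup. On it we have $\nu_u\ge0.7/|\Lambda'|$.

Suppose that $m$ of the $V_v$ with $v<u$ lie outside $\Lambda'$. Averaging $\hat\nu_u$ over the characters of $\Omega/\Lambda'$ and using convexity gives $0.7\le\nu_u(\Lambda')\le(1+e^{-4\kappa m})/2$. Thus $m=O(1/\kappa)$. If $\chi$ is nontrivial on $\Lambda'$, then $\hat\nu_u(\chi)\le0.3$, so $\sum_v(1-\re\chi(V_v))\ge0.35/\kappa$. By Chernoff's bound, a random set of sites of density $n^{-0.1}$ satisfies \eqref{eq:sample} for all such $\chi$. Adding the sites with $V_v\notin\Lambda'$ proves the Claim.

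There are $\exp(O(n^{0.9+\beta}))$ choices for $\Lambda'$, $T$ and $V_T$, even if one more site is added to $T$. Fix them. For $u\notin T$, use only the randomness of the blocks $Y_{uv}$ with $v\in T$. By \eqref{eq:fourier} and \eqref{eq:sample}, the equation at $u$ holds with probability at most $(1+1/n)/|\Lambda'|$, independently for different $u$. There are at most $|\Lambda'|$ choices for each $V_u$. So it suffices to gain a factor $e^{-\Omega(n)}$ in each of three cases.

\emph{Case 1: $Y'V_v\notin\Lambda'$ for some site $v$ and some value $Y'$.} Add $v$ to $T$. Averaging \eqref{eq:fourier} over the characters of $\Omega/\Lambda'$ improves the bound at each $u$ to $(31/32+1/n)/|\Lambda'|$.

\emph{Case 2: Case 1 fails and $\Lambda'\ne\Lambda$.} Then $\Lambda'$ is generated by the $V_v$ and is $\mathcal A$-stable, so it is not $t$-stable. Equation \eqref{eq:pair} prescribes $tV_u$ modulo $\Lambda'$. This leaves at most $|\Lambda'|/2$ choices for each $V_u$.

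\emph{Case 3: $\Lambda'=\Lambda$.} A nontrivial character has $\re\chi\le0$ on at least $2/5$ of $\Lambda$. So only a proportion $e^{-\Omega(n)}$ of the choices violates the conclusion.
\end{proof}

Elements of a field are \emph{dissociated} if they satisfy no nontrivial linear relation with coefficients in $\{0,\pm1\}$.

\begin{corollary}\label{cor:spread}
Let $A$ satisfy Proposition~\ref{prop:key} with $I$ the set of all pair sites. Let $\p$ be odd and let $\F\supseteq\F_\p$ be a field. Suppose that $v,x,x'\in\F\otimes L$ are not all zero and
\[
(\lambda-A)^2v=(\lambda-A)x+x',
\]
where $x,x'$ lie in the span of the $y_l$ and of $O(n^\gamma)$ basis vectors.
\begin{itemize}
\item[(i)] If $\F=\F_\p$ has at most $e^{n^\beta/2}$ elements, then for every nontrivial additive character $\psi$, at least $k/4$ coordinates $v_j$ of real type satisfy $\re\psi(v_j)\le0$.
\item[(ii)] Suppose that $|\F_\p|>e^{n^\beta/2}$, possibly infinite. Suppose also that only one $y_l$ is used, that its entries lie in $\{0,\pm1\}$, and that at least $k/2$ of them are nonzero. Then $v$ has at least $n^\gamma$ dissociated coordinates.
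\end{itemize}
\end{corollary}
\begin{proof}
(i) Take $M=\F[\epsilon]/(\epsilon^2)$ with $t=\lambda+\epsilon$. This ring is a quotient of $\Z[t]$. The nonzero vector $V=x-(\lambda-A)v+\epsilon v$ satisfies $(t-A)V=-x'+\epsilon x$. Since $2$ is invertible, $\Lambda$ is the product of two copies of the ideal generated by the coordinates of $V$. This ideal contains $\epsilon\F$. Apply the proposition to $\psi$ of the $\epsilon$-coefficient of the first coordinate.

(ii) Suppose that a maximal dissociated set of coordinates has $s<n^\gamma$ elements. Then $v=Zw$, where $w\in\F^s$ and $Z$ is a $\{0,\pm1\}$-matrix containing an identity block. Our equation is a linear system over $\Z[t]$ in $O(n^\gamma)$ unknowns, namely $w$ and the coefficients of $x,x'$. Over any field, a nonzero solution gives $(v,x,x')\neq0$. The maximal minors of the system lie in $\p$, and those that are nonzero have size $O(n^\gamma\log n)$.

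By (F2) and the bound on $|\F_\p|$, either the minors all vanish or they have a common irreducible factor $g\in\p$. In the first case put $g=t$. There is an odd maximal ideal $\m\ni g$ with
\[
(2n+1)^s<q(\m)\le\exp(O(n^{2\gamma}\log^2n)).
\]
Indeed, if $g$ is constant, take an irreducible polynomial of suitable degree modulo $g$. Otherwise factor $g$ modulo a prime near $\exp(Cn^\gamma\log n)$, for a large constant $C$.

The system has a nonzero solution over $\F_\m$, and (i) applies to it. By Fourier inversion, the subset sums of the coordinates of this new $v=Zw$ cover $\F_\m$. But there are at most $(2n+1)^s$ such sums, a contradiction.
\end{proof}

A \emph{row} is a random vector $b\in L$ with independent sites. Each site is either \emph{frozen} (constant) or \emph{free}. A free site takes values in $\{0,1\}$ or $\{0,1,\pm i\}$, according as it is a fixed or a pair site, and each value has probability at least $\log^{-2}n$. A row is \emph{standard} if its free sites are uniform. Unless stated otherwise, $O(n^{\gamma/2})$ sites are frozen. The column of a new fixed vertex is a standard row.

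Given a basis vector in a free site, we may generate that site so that, with probability at least $\log^{-2}n$, it is a \emph{coin}: a fair choice between $0$ and that basis vector. In case (ii) above, use coins at dissociated coordinates of one type. In case (i), use Fourier inversion. In both cases, for every $c$,
\begin{equation}\label{eq:anti}
\Pr(\ip vb=c)\le1/|\F_\p|+\text{negligible}.
\end{equation}

\begin{lemma}\label{lem:schur}
Delete a given set of $O(1)$ sites from $A$, leaving an operator $A'$ on a lattice $L''$. Let $b_1,\dots,b_c\in L''$ be the deleted columns. The following holds for $A'$ outside an event of negligible probability. Let $\OO$ be a quotient ring of $\Z[t]$ with $\poly$ elements over which $R=(t-A')^{-1}$ exists. Then the law of the array
\[
\bigl(\ip{b_j}{Rb_l}\bigr)_{j\le l},\qquad\bigl(\ip{b_j}{Re}\bigr)_j
\]
is within negligible total variation of a law invariant under adding any array with entries in $128\,\OO$.
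\end{lemma}
\begin{proof}
Write a character of the arrays as a family $(\chi_{jl},\chi_j)$. We must show that its mean is negligible if, for some $j$, one of the $\chi_{jl}$ or $\chi_j$ is nontrivial on $128\,\OO$.

Use \eqref{eq:toggle} if $b_j$ belongs to a pair site, and the exchange $0\leftrightarrow1$ otherwise. After conditioning, we may assume that the other $b_l$ are given and that
\[
b_j=b^\circ+h\sum_{u\in I}\xi_u1_u.
\]
Here $h\in\{1,2\}$, $|I|\ge k/10$, the $\xi_u$ are independent fair bits, and $1_u$ is the real basis vector of the pair site $u$. The conditioned data are independent of $A'$, so we may apply Proposition~\ref{prop:key} with this $I$ and with the vectors $e$ and $b_l$, $l\ne j$.

\emph{Case 1: $\chi_{jj}$ is nontrivial on $4h^2\OO$.} Resample the bits on $n^\gamma$ sites of $I$, and let $y$ be the difference of the two vectors $\sum\xi_u1_u$. By Cauchy--Schwarz, the squared mean is at most the average over $y$ of
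\[
\prod_u\tfrac12\bigl|1+\chi_{jj}\bigl(4h^2(Ry)_{u,1}\bigr)\bigr|,
\]
where $u$ runs over the other sites of $I$. For $y\ne0$, the vector $V=Ry$ has $\Lambda=\OO^2$, because $\Lambda$ contains $\tau_u=(\pm1,0)$ for some $u$. So the product is $e^{-\Omega(n)}$.

\emph{Case 2: $\chi_{jj}$ is trivial on $4h^2\OO$.} The character is then a constant times $\prod\omega_u^{\xi_u}$, where
\[
\omega_u^{16}=\chi_j\bigl(32h(Re)_{u,1}\bigr)\prod_{l\ne j}\chi_{jl}\bigl(32h(Rb_l)_{u,1}\bigr).
\]
Take $M=\OO^c$ and $V=(Re,(Rb_l)_{l\ne j})$. Apart from a negligible event, there is a pair site at which all these $b_l$ vanish. There is also, for each $l$, a pair site at which $b_l$ equals $1$ or $2$ and the others vanish. Thus $\Lambda\supseteq(2M)^2$. So $\re\omega_u^{16}\le0$ for $\Omega(n)$ sites $u\in I$, and the mean is $e^{-\Omega(n)}$.
\end{proof}

\section{A sieve for one row}

Fix $\alpha\in\{0,1\}$, a vector $y$ as in Corollary~\ref{cor:spread}(ii), and an operator $A$ satisfying Proposition~\ref{prop:key} for $y$ and all pair sites. Put $R=(t-A)^{-1}$ and $\Delta=2\det(t-A)^2$. For $b\in L$ define elements of $\Z[t]$ by
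\[
E_0(b)=\Delta(\alpha+\ip y{Rb}),\quad E_1(b)=\Delta(t-\ip b{Rb}),\quad E_2(b)=\Delta(1+\ip{Rb}{Rb}).
\]
We shall use $r=O(\log n)$ \emph{directions} $d_1,\dots,d_r\in L$. These are nonzero vectors with entries in $\{0,\pm1,\pm2\}$ and with disjoint supports contained in the frozen sites. Put
\[
s(b)=\bigl(E_0(b),E_1(b),E_2(b),(\Delta\ip{Rd_j}b)_j,(\Delta\ip{R^2d_j}b)_j\bigr),
\]
and name the corresponding variables $s=(x_0,x_1,x_2,(u_j),(u'_j))$. Replacing $b$ by $b+\sum\varepsilon_jd_j$, where $\varepsilon\in\{0,1\}^r$, acts on $s(b)$ by
\begin{equation}\label{eq:shift}
x_1\mapsto x_1-2\textstyle\sum\varepsilon_ju_j,\qquad x_2\mapsto x_2+2\sum\varepsilon_ju'_j,
\end{equation}
followed by a translation. This translation does not depend on $b$, and its entries lie in $\Z[t]$ and have size $\poly$.

We first show that $s(b)$ rarely satisfies a given polynomial equation.

\begin{lemma}\label{lem:sum}
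Let $\Phi\ne0$ be a polynomial of degree at most $D$ on $\F^m$, where $\F$ is algebraically closed of characteristic $0$ or greater than $D$. Let $\xi_1,\dots,\xi_m$ be independent, finitely supported random vectors, each lying in any given affine hyperplane with probability at most $\eta$. Then
\[
\Pr\bigl(\Phi(\xi_1+\dots+\xi_m)=0\bigr)\le2^{m+2}D\eta^{1/(m+1)}.
\]
\end{lemma}
\begin{proof}
Suppose that the probability $\delta$ is larger, and put $\delta_j=2^{-j}\delta$. We find irreducible varieties $U_j$ of dimension at least $j$ such that $\Phi$ vanishes on $U_j+\xi_{j+1}+\dots+\xi_m$ with probability at least $\delta_j$. For $j=m$ this is absurd. Take $U_0=\{0\}$.

Given $U_j$, let $T$ be the random set of $x$ such that $\Phi$ vanishes on $U_j+x+\xi_{j+2}+\dots+\xi_m$. It is cut out by polynomials of degree at most $D$. Call $x$ \emph{heavy} if $\Pr(x\in T)\ge3\delta_j/4$. Let $\mu(C)$ be the probability that $\xi_{j+1}$ is a heavy point of $C$. Then $\mu(\F^m)\ge\delta_j/4$.

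Suppose that $C$ is irreducible and $\Pr(C\subseteq T)<\delta_j/2$. By averaging, some value of $T$ does not contain $C$ and has $\mu(C\cap T)\ge\delta_j\mu(C)/4$. Intersect $C$ with one of the equations of $T$ that does not vanish on $C$. By B\'ezout's inequality, some component $C'$ has
\[
\frac{\mu(C')}{\deg C'}\ge\frac{\delta_j}{4D}\cdot\frac{\mu(C)}{\deg C}.
\]
Start from $\F^m$ and repeat. The process stops after at most $m$ steps, at the latest at a heavy point. We obtain an irreducible $C$ with $\Pr(C\subseteq T)\ge\delta_j/2$ and $\mu(C)\ge(\delta_j/4D)^{m+1}>\eta$. In particular $C$ lies in no hyperplane.

Let $U_{j+1}$ be the closure of $U_j+C$. If its dimension were that of $U_j$, then $U_j$ would be invariant under translation by $C-C$. So $\Phi$ would vanish on a translate of the $\Z$-span of a basis of $\F^m$. This is impossible by the assumption on the characteristic.
\end{proof}

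\begin{lemma}\label{lem:dense}
Let $\p\not\ni\Delta$ be a non-maximal prime, let $b$ be a row, and let $\Phi\in\Z[t][s]$ have size $\poly$ and be nonzero modulo $\p$. Then $\Pr(\Phi(s(b))\in\p)$ is negligible in each of the following cases.
\begin{itemize}
\item[(a)] The directions are basis vectors.
\item[(b)] $\p=0$, up to $k/10$ sites are frozen, and the directions lie in the span of $O(n^\gamma)$ basis vectors and of vectors that, together with $y$, satisfy Proposition~\ref{prop:key}.
\end{itemize}
\end{lemma}
\begin{proof}
Let $D=\poly$ bound the degree of $\Phi$. Suppose first that $\p=0$, or that $\p=(p)$ with $p\le D^4$. Choose an odd maximal ideal $\m\supseteq\p$ with $e^{\log^2n}\le q(\m)\le e^{O(\log^3n)}$, modulo which $\Delta$ and $\Phi$ are nonzero. We then work over $\F=\F_\m$. In all other cases we work over the algebraic closure $\F$ of $\F_\p$.

We begin by eliminating $x_1$, if it occurs. Obtain $b'$ from $b$ by resampling $n^{\gamma/2}$ free sites. By Cauchy--Schwarz,
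\[
\Pr(\Phi(s(b))=0)^2\le\Pr\bigl(\Phi(s(b))=\Phi(s(b'))=0\bigr).
\]
Condition on both vectors at these sites. Apart from a negligible event, $b'-b\ne0$, and we add it as a new direction. By \eqref{eq:shift} we now have two polynomial equations in the enlarged $s(b)$. In the second, $x_1$ is shifted by a new variable that occurs nowhere else. So their resultant in $x_1$ is nonzero, and it has degree at most $D^2$. Eliminate $x_2$ in the same way.

We may thus assume that $\Phi$ has degree at most $D^4$ and involves only the $m=O(\log n)$ variables $x_0,u_j,u_j'$. The vector $y$ and the directions are linearly independent over $\F$. So every nontrivial linear combination of these variables has the form $\ip vb+\text{const}$, where $v=Rx+R^2x'$ is as in Corollary~\ref{cor:spread}.

If $\F=\F_\m$, part (i) of that corollary shows that the $m$ variables are jointly uniform, up to a negligible error. The Schwartz--Zippel bound $D^4/q(\m)$ is also negligible.

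Otherwise we are in case (a), and part (ii) gives each $v$ at least $n^\gamma/4$ dissociated coordinates of one type in free sites. Call the set of $\{0,\pm1\}$-relations with at most $n^{\gamma/2}$ terms among the coordinates of $v$ its \emph{pattern}. As $v$ ranges over a space of dimension $m$, a pattern is determined by at most $m$ of its members. So there are at most $(2n+1)^{mn^{\gamma/2}}$ patterns. For each pattern fix one set of $n^\gamma/4$ coordinates as above.

By Chernoff's bound, the free sites can be divided into $m$ parts so that each part contains at least $n^\gamma/(8m)$ coordinates of each of these sets. Except with probability $e^{-n^{\gamma/2}}$, at least $n^{\gamma/2}$ of them are coins, and any $n^{\gamma/2}$ of them are dissociated. Thus the contributions of the $m$ parts satisfy Lemma~\ref{lem:sum} with $\eta=e^{-n^{\gamma/2}}+2^{-n^{\gamma/2}}$.
\end{proof}

The next lemma supplies the auxiliary polynomials. Their size is much smaller than the number of conditions imposed on them.

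\begin{lemma}\label{lem:siegel}
Let $c\le3$, $m=O(\log n)$ and $K=\poly$. For each of $K$ indices $\varepsilon$, let $P_1^\varepsilon,\dots,P_c^\varepsilon\in\Z[t][z_1,\dots,z_m]$ have size $\poly$. Suppose that $P_j^\varepsilon$ does not involve $z_1,\dots,z_{j-1}$, that its total degree in the $z$'s is $\delta_j\ge1$, and that its coefficient of $z_j^{\delta_j}$ is $a_j\in\Z[t]\setminus\{0\}$. Here $\delta_j$ and $a_j$ do not depend on $\varepsilon$.

Then there is a polynomial $\Psi\ne0$ of size at most $K^{1/c}\poly$ such that a power of $a_1\cdots a_c$ times $\Psi$ lies in every ideal $(P_1^\varepsilon,\dots,P_c^\varepsilon)$. The exponent in this bound does not depend on $K$.
\end{lemma}
\begin{proof}
Put $D=\lceil m(4K\delta_1\cdots\delta_c)^{1/c}\rceil$. After inverting $a_1\cdots a_c$, division by the $P_j^\varepsilon$ reduces every polynomial to one of degree less than $\delta_j$ in $z_j$ for each $j\le c$, without raising its total degree. On reduced polynomials, multiplication by any variable is given by a matrix whose entries and common denominator have size $\poly$. So, after multiplication by one power of $a_1\cdots a_c$, the remainders of all monomials of degree at most $D$ have coefficients of size at most some $T=D\poly$.

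We seek $\Psi$ of degree at most $D$ in the $z$'s and at most $T$ in $t$, with all $K$ remainders zero. There are $(T+1)\binom{D+m}m$ integer unknowns and at most
\[
K\delta_1\cdots\delta_c(2T+1)\binom{D+m-c}{m-c}
\]
linear equations. The ratio of the two binomial coefficients is at least $(D/m)^c$, so there are at least twice as many unknowns as equations. By Siegel's lemma \cite[Section 2.9]{BG}, there is a nonzero solution bounded by the number of unknowns times the largest coefficient.
\end{proof}

\begin{proposition}\label{prop:sieve}
Let $b$ be a standard row and let $C>0$. There is a constant $C'$ such that each of the following events has probability at most $n^{-C}$. In (b) and (c) we take $y=e$ and exclude a negligible set of operators $A$.
\begin{itemize}
\item[(a)] For a given principal prime $\p$ of size $\poly$, some maximal ideal $\m\supseteq\p$ with $\Delta\notin\m$ and $q(\m)>n^{C'}$ contains $E_0(b)$ and $E_1(b)$.
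\item[(b)] For given nonzero $\Phi_1,\Phi_2,\Phi_3\in\Z[t][s]$ of size $\poly$ with no common factor, the directions being basis vectors, some principal prime not containing $\Delta$ contains all $\Phi_j(s(b))$.
\item[(c)] Some maximal ideal $\m$ with $\Delta\notin\m$ and $q(\m)>n^{C'}$ contains $E_0(b)$, $E_1(b)$ and $E_2(b)$.
\end{itemize}
\end{proposition}
\begin{proof}
In each part $r$ is a sufficiently large multiple of $\log n$, and $K=2^r$. Primes containing $\Delta$ are ignored throughout.

(a) By Corollary~\ref{cor:spread}(ii), there are $n^{\gamma/2}$ basis vectors $d$ of one type, in free sites, whose values $\Delta\ip{Ry}d$ are dissociated modulo $\p$. Reveal which of them are coins. Apart from a negligible event, we can keep $r$ coins $d_1,\dots,d_r$ and freeze the other revealed sites. Then
\[
b=z+\textstyle\sum\varepsilon_jd_j,
\]
where $z$ is a standard row and $\varepsilon\in\{0,1\}^r$ is uniform and independent of $z$. For $\varepsilon\ne\varepsilon'$, the two values of $E_0$ differ by
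\begin{equation}\label{eq:diff}
\Delta\ip{Ry}{\textstyle\sum(\varepsilon_j-\varepsilon_j')d_j}\notin\p,
\end{equation}
which does not depend on $z$. By (F2), at most $3^r\poly$ maximal ideals contain $\p$ and one of these differences. For large $C'$ these ideals are ruled out by \eqref{eq:anti}. Every other $\m\supseteq\p$ contains $E_0(b)$ for at most one $\varepsilon$.

By \eqref{eq:shift}, $E_0(b)$ and $E_1(b)$ are the values at $s(z)$ of polynomials $x_0+\cdots$ and $x_1+\cdots$, where the dots are affine in the $u_j$. Lemma~\ref{lem:siegel} gives a polynomial $\Psi$ of size $K^{1/2}\poly$ in all $K$ ideals generated by these pairs. The ideals are prime and meet $\Z[t]$ trivially, so we may divide $\Psi$ by its content in $\Z[t]$.

By Lemma~\ref{lem:dense}(a), $\Psi(s(z))\notin\p$ apart from a negligible event. Every $\m$ that we must count contains $\Psi(s(z))$, so by (F2) there are at most $K^{1/2}\poly$ of them. Hence the proportion of $\varepsilon$ for which the event occurs is at most $K^{-1/2}\poly$.

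(b) A given principal prime leaves some $\Phi_j$ nonzero. By Lemma~\ref{lem:dense}(a), any list of $\poly$ primes fixed in advance may therefore be ignored. In particular we may assume $\Phi_1\notin\Z[t]$.

After a unimodular linear change of the variables $s$, with coefficients at most $\poly$, the polynomial $P_1=\Phi_1$ has the form required in Lemma~\ref{lem:siegel}. For some $0\le j\le\deg\Phi_1$, the polynomial $\Phi_2+j\Phi_3$ is coprime to $\Phi_1$ over $\mathbb Q(t)$. Let $P_2\ne0$ be their resultant in the first variable. We may again assume $P_2\notin\Z[t]$, and a change of the remaining variables gives it the required form. Both $P_1$ and $P_2$ lie in the ideal $(\Phi_1,\Phi_2,\Phi_3)$. We ignore the primes dividing $a_1a_2$.

Form $r$ disjoint random cells by putting each free site into each cell with probability $1/(20r)$. Let $b'$ be an independent copy of $b$, and let $d_j'$ be the restriction of $b'-b$ to the $j$th cell. Each vector
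\[
b_\varepsilon=b+\textstyle\sum\varepsilon_jd_j'\qquad(\varepsilon\in\{0,1\}^r)
\]
has the law of $b$. Moreover, for $\varepsilon'\neq\varepsilon$, the conditional law of $b_{\varepsilon'}$ given $b_\varepsilon$ is that of a row. Apart from a negligible event, $\Phi_1(s(b_\varepsilon))$ is nonzero, and so has $\poly$ prime factors. Apply Lemma~\ref{lem:dense}(a) to $b_{\varepsilon'}$ at each of these factors. We find that, apart from a negligible event, no principal prime contains all $\Phi_j(s(b_\varepsilon))$ for two different $\varepsilon$.

Now condition on the cells and on $b,b'$ inside them, and add the $d_j'$ to the directions. Write $s^+(b)$ for the enlarged vector. By \eqref{eq:shift}, $P_1(s(b_\varepsilon))$ and $P_2(s(b_\varepsilon))$ are the values at $s^+(b)$ of polynomials as in Lemma~\ref{lem:siegel}. This gives $\Psi$ of size $K^{1/2}\poly$ such that every remaining prime, for every $\varepsilon$, contains $\Psi(s^+(b))$.

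Up to their values on the originally frozen sites, the $d_j'$ can be sampled independently of $A$. By Proposition~\ref{prop:key} and Markov's inequality, for $A$ outside a negligible set, the hypotheses of Lemma~\ref{lem:dense}(b) fail with negligible probability. So $\Psi(s^+(b))$ is nonzero, apart from a negligible event, and has at most $K^{1/2}\poly$ prime factors. Averaging over $\varepsilon$ bounds the probability in (b) by $K^{-1/2}\poly$.

(c) Write $b=z+\sum\varepsilon_jd_j$ as in (a), now with $\p=0$. The nonzero polynomials \eqref{eq:diff} have at most $3^r\poly$ prime factors, each of size $\poly$. By (a), applied with a larger $C$, we may ignore the maximal ideals containing one of these factors. Every other $\m$ contains $E_0(b)$ for at most one $\varepsilon$.

Lemma~\ref{lem:siegel}, applied to all three equations, gives $\Psi$ of size $K^{1/3}\poly$. Applied to the two equations other than $E_j$, it gives $\Psi_j$ of size $K^{1/2}\poly$ that does not involve $x_j$. A common factor of $\Psi_0,\Psi_1,\Psi_2$ involves none of $x_0,x_1,x_2$, so it lies in none of the prime ideals concerned. We may therefore divide it out.

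By (b) and Lemma~\ref{lem:dense}(a), we may assume that $\Psi(s(z))\ne0$ and that each of its prime factors $g$ fails to divide some $\Psi_j(s(z))$. Every $\m$ that we must count contains some $g$ and all three $\Psi_j(s(z))$. By (F1) and (F2), their number is at most
\[
\sum_gh(g)\,K^{1/2}\poly\le K^{5/6}\poly.
\]
So the proportion of $\varepsilon$ for which the event occurs is at most $K^{-1/6}\poly$.
\end{proof}

\section{Proof of the main result}

By Lemmas~\ref{lem:level} and~\ref{lem:bounded}, we need to show that the modules $N_\m$ at bad ideals have a bounded common exponent, with probability close to $1$. We first exclude ideals with large $q(\m)$, and then treat the finitely many that remain.

\subsection{The case $p$ is odd}

\begin{theorem}\label{thm:odd}
With probability $1-o(1)$ we have $\det W\ne0$. The probability that some odd $\m$ with $q(\m)>K$ is bad is $O(1/K)+o(1)$.
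\end{theorem}

\begin{lemma}\label{lem:corank}
Apart from a negligible event, $Y$ has corank less than $n^{1/3}$ at every odd prime ideal.
\end{lemma}
\begin{proof}
Suppose that the corank at $\p$ is $m\ge n^{1/3}$. A symmetric matrix has a nonsingular principal submatrix whose order is its rank. So there is a set $S$ of $m$ coordinates whose complement supports a nonsingular submatrix of $\lambda-Y$, with zero Schur complement. Thus each off-diagonal $Y_{jl}$ with $j,l\in S$ is congruent modulo $\p$ to a rational function of $t$ determined by the entries outside $S\times S$.

Fix $S$, and choose $m/2$ of its coordinates in distinct sites. By \eqref{eq:toggle}, except with probability $e^{-\Omega(m^2)}$, we can condition so that $\Omega(m^2)$ entries between these coordinates are independent fair choices between two values differing by $2$, and all other entries are given.

Each $\p$ allows at most one outcome of these choices. That outcome depends only on which members of a given family of $\poly$ polynomials, each of size $\poly$, lie in $\p$. A prime contains none, one, or at least two of their irreducible factors, and (F2) bounds the number of primes of the last kind. So only $\poly$ outcomes are allowed in total. Now sum over the at most $n^m$ sets $S$, and over $m$.
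\end{proof}

Let $A_j$ be the operator on the pair sites and the first $j$ fixed sites, so that $A_0=Y$ and $A_f=A$. Let $\pi_j$ be its characteristic polynomial and $c_j$ its corank at the prime under consideration. By (F3) and \eqref{eq:anti}, if $\p$ is odd and $c_j\ge1$, then given $A_j$ outside a negligible event,
\begin{equation}\label{eq:drop}
\Pr(c_{j+1}\ne c_j-1)\le1/|\F_\p|+\text{negligible}.
\end{equation}
In all cases $|c_{j+1}-c_j|\le1$.

\begin{lemma}\label{lem:large}
There is a constant $C'$ such that, with probability $1-o(1)$, $\det W\ne0$ and no odd $\m$ with $q(\m)>n^{C'}$ is bad.
\end{lemma}
\begin{proof}
Call such ideals \emph{large}. We choose $C'$ so that each event discarded below has probability $O(n^{-2})$ for each $j$. Put $j_0=\lceil n^{1/3}\rceil+1$.

\emph{Horizontal primes.} At most $n$ of them contain $\pi_j$. By \eqref{eq:drop}, we may assume that at each of these the corank drops at the next step. By Lemma~\ref{lem:corank}, for $j\ge j_0$ all horizontal primes have $c_j\le1$, and $\pi_{j-1}$ and $\pi_j$ are coprime.

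Let $w$ be the $j$th fixed vertex and $b$ its column, and take $R=(t-A_{j-1})^{-1}$. At any odd prime with $c_{j-1}=0$ and $c_j=1$, the eigenvector of $A_j$ is $v=(Rb,1)$. With $y=e$ and $\alpha=1$, the equations
\[
\ip ev=0,\qquad(\lambda-A_j)v=0,\qquad\ip vv=0
\]
become $E_0(b)=0$, $E_1(b)=0$ and $E_2(b)=0$. Apply Proposition~\ref{prop:sieve}(b) to $x_0,x_1,x_1$. For $j\ge j_0$ it shows that $\pi_j$ is coprime to
\[
g_j=\ip e{\operatorname{adj}(t-A_j)e_w}=\pi_{j-1}(1+\ip e{Rb}),
\]
where $e_w$ is the basis vector of $w$. In particular no eigenvector of $A$ is orthogonal to $e$, so $\det W\ne0$.

\emph{Coranks at large ideals.} Let $j\ge j_0$. By (F2), only $\poly$ maximal ideals contain both $\pi_{j-1}$ and $\pi_j$. By \eqref{eq:drop}, we may assume $c_{j+1}=c_j-1$ at all the large ones. At any other large ideal, $c_{j+1}\ge2$ forces $(c_{j-1},c_j,c_{j+1})=(0,1,2)$. Then the $2\times2$ Schur complement of $\lambda-A_{j-1}$ in $\lambda-A_{j+1}$ vanishes. Let $y$ and $b$ be the two new columns and $\alpha$ the entry between the two new vertices. Then $\m$ contains $E_0(b)$, $E_1(b)$ and a factor of $\pi_j$, and $\pi_j$ is independent of $b$. This is excluded by Proposition~\ref{prop:sieve}(a).

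Thus $c_{j+1}\le\max(1,c_j-1)$ at all large ideals. Since $c_{j_0}\le2j_0$, we have $c_j\le1$ for $j\ge3j_0$, and in particular for $j=f-1$ and $j=f$.

\emph{Bad ideals.} Suppose that a large $\m$ is bad. The case $c_{f-1}=0$ is excluded by Proposition~\ref{prop:sieve}(c). If $c_{f-1}=1$, then by (F3) the bad vector is an eigenvector of $A_{f-1}$, orthogonal to $e$ and to the last column. So $\m$ contains $\pi_{f-1}$ and $g_{f-1}$. There are $\poly$ such ideals, all determined by $A_{f-1}$, and \eqref{eq:anti} excludes them.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:odd}.} It remains to treat odd $\m=(p,\varphi)$ with $q\le n^{C'}$. Discard the negligible events in Lemma~\ref{lem:corank} and \eqref{eq:drop}, and put $\omega=\sqrt{q-1}$. When $c_j\ge1$, the conditional mean of $\omega^{c_{j+1}-c_j}$ is at most $2\sqrt{q-1}/q$ plus a negligible error. This is at most $\theta=\min(0.95,3q^{-1/2})$. Since $c_0<n^{1/3}$ and $f\ge\sqrt n/2$, it follows that $\E\,\omega^{c_j}=O(\omega)$ for $j\ge f/2$. Hence, for fixed $l$,
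\begin{equation}\label{eq:return}
\Pr(c_{f-l},\dots,c_{f-1}\ge1)=O(\theta^{l-1})+\text{negligible}.
\end{equation}
For $l=7$ this is $O(q^{-3})$.

Now suppose $c_{f-c}=0$, where $1\le c\le7$. Let $\Theta(t)$ be the Schur complement of $t-A_{f-c}$ in $t-A$, and put $x=(1+\ip{b_j}{Re})_{j\le c}$. Apply Lemma~\ref{lem:schur} with $\OO=\F_p[t]/(\varphi^2)$. Up to a negligible error, the symmetric matrices $\Theta(\lambda),\Theta'(\lambda)$ and the vector $x(\lambda)$ are independent and uniform. If $\m$ is bad, the last $c$ coordinates of a bad vector form a nonzero $z$ with
\[
\Theta(\lambda)z=0,\qquad z^{\mathsf T}x(\lambda)=0,\qquad z^{\mathsf T}\Theta'(\lambda)z=0.
\]
There are at most $2q^{c-1}$ lines of such $z$, and each succeeds with probability $q^{-c-2}$. So $\m$ is bad with probability $O(q^{-3})$. At most $q$ maximal ideals have residue field of order $q$, and $\sum_{q>K}q^{-2}=O(1/K)$. \qed

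\subsection{The case $p=2$}

Here $\m=(2,\varphi)$ and $d=\deg\varphi$. Modulo $2$, conjugation on $\Z[i]$ is trivial. Writing $\eta=1+i$, we have $\eta^2\equiv0$ and
\[
Y\equiv Y_0+\eta Y_1\pmod2,
\]
where $Y_0,Y_1$ are symmetric $k\times k$ matrices over $\F_2$. The entries of $Y_0$ above the diagonal are independent and equal $1$ with probability $3/8$. Let $\delta$ be the diagonal of $Y_0$, whose entries equal $1$ with probability $3/4$. By \eqref{eq:A}, the characteristic polynomial of $A$ is congruent to $\det(t-B)\det(t-Y_0)^2$.

\begin{theorem}\label{thm:two}
For every $\epsilon>0$ there is $d_0$ such that, with probability at least $1-\epsilon-o(1)$, no $\m=(2,\varphi)$ with $d>d_0$ is bad and has $N_\m\ne0$.
\end{theorem}

Let $T$ be $B$ or $Y_0$, of order $m$. In this subsection $c_j$ is the corank at $\m$ of its leading $j\times j$ submatrix $T_j$. Over $\F_2$, orthogonality to the eigenspace of $T_j$ amounts to $dc_j$ independent linear conditions. So by Odlyzko's bound,
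\begin{equation}\label{eq:odl}
\Pr(\text{column $j+1$ is orthogonal to }\ker(\lambda-T_j)\mid T_j)\le(5/8)^{dc_j}.
\end{equation}
If $c_m\ge l\ge2$, consider the last $j<m$ at which this orthogonality occurs. By (F3) the corank drops at every later step, so
\begin{equation}\label{eq:last}
c_j\ge m-j+l-2.
\end{equation}

\begin{lemma}\label{lem:two}
Let $j\ge m-\log^2n$ and $ld\le\log^2n$. The probability that $T_j$ has a totally isotropic invariant subspace isomorphic to $\F_2[t]/(\varphi^l)$ is $O(2^{-ld})$. If $d\ge2$, then $\Pr(c_j\ge1)=O(2^{-d})$. For $T=B$ no upper bound on $ld$ is needed.
\end{lemma}
\begin{proof}
Over $\F_2$, a vector is isotropic exactly when it is orthogonal to the all-one vector $e$.

\emph{Case 1: $T=B$.} Put $D=ld$; we may assume $D\le j/2$. Choose a basis one vector at a time, treating the subspaces that contain $e$ separately. This shows that there are $O(2^{Dj-D(D+1)/2-D^2})$ totally isotropic subspaces of dimension $D$. Each carries at most $2^{D^2-D+1}$ operators of the given type. The uniform alternating matrix $T_j$ has a prescribed restriction to the subspace with probability at most $2^{-Dj+D(D+1)/2}$. The product is $O(2^{-D})$.

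If $d\ge2$, an eigenvector is isotropic, because $T_j$ is alternating and $\lambda\ne0$. It is also orthogonal to its other Galois conjugates. So $c_j\ge1$ gives a subspace as above with $l=1$.

\emph{Case 2: $T=Y_0$.} Condition on $\delta$, and put $M=\F_2[t]/(\varphi^l)$. Dualizing the subspace gives $V\in M^j$ with
\[
V\not\equiv0\pmod\varphi,\qquad(t-T_j)V=0,\qquad y^{\mathsf T}V=0,
\]
where $y=e$. If $d\ge2$ and $c_j\ge1$, an eigenvector has the same properties with $l=1$ and $y=\delta+\sqrt\lambda\,e$. Indeed, $V^{\mathsf T}(\lambda-T_j)V=(y^{\mathsf T}V)^2$.

Proposition~\ref{prop:key} applies to such equations: delete all fixed sites and replace each coordinate $V_u$ by $\eta V_u=(V_u,V_u)$. Applied modulo $\varphi$, it shows that $V_u$ is a unit for at least $j/3$ sites $u$. By averaging, it suffices to bound the probability that there is a solution with $V_u=1$ for a given $u$.

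Delete $u$, leaving $T',V',y'$ and a column $b$, so that $(t-T')V'=b$. The matrix $(t-T'\mid y')$ has more columns than rows. So there is a pair $(z,g)$, nonzero modulo $\varphi$ and independent of $b$, with $(t-T')z=gy'$. Since $y'\not\equiv0$, also $z\not\equiv0$ modulo $\varphi$. Then $z^{\mathsf T}b=gy'^{\mathsf T}V'=gy_u$. By Proposition~\ref{prop:key} and Fourier inversion, this has probability $1/|M|+O(e^{-n^{2/3}})$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:two}.} By Lemma~\ref{lem:two}, the expected number of irreducible factors of degree $d$ of $\det(t-T_j)$ is $O(1)$ when $d$ and $m-j$ are at most $\log^2n$. It is always at most $n$. So we may discard any event that has conditional probability $O((5/6)^d)$ at each factor of degree $d>d_0$ of $\det(t-T)$.

By \eqref{eq:odl} and \eqref{eq:last} with $l=2$, summed over $j$, we may likewise assume that $B$ and $Y_0$ have corank at most $1$ whenever $d>d_0$. By their independence and Lemma~\ref{lem:two} for $B$, we may also assume that they are not both singular at such an ideal. A bad ideal makes one of them singular, so two cases remain.

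\emph{Case 1: $Y_0$ has corank $1$ and $\lambda-B$ is invertible.} We show that $N_\m=0$. Let $v$ be the eigenvector of $Y_0$. Its coordinates span $\F_\m$ over $\F_2$, since their span is stable under $\lambda$.

Put $I=\{u:\delta_u=1\}$. Apart from one event of probability $e^{-\Omega(n)}$, we have $|I|\ge0.74k$ and the submatrix $(Y_0)_{I,I^c}$ is injective; here we use $2^{0.26}(5/8)^{0.74}<1$. Let $Z$ be the $\F_2$-span of the $v_u$ with $u\in I$. If an $\F_2$-linear functional $\psi$ kills $Z+\lambda Z$, then $\psi(v)$ and $Y_0\psi(v)$ both vanish on $I$. So $\psi(v)=0$, and hence $\psi=0$. Thus $\dim Z\ge d/2$.

The kernel of $\lambda-Y$ is spanned by $\eta v$ unless
\[
v^{\mathsf T}Y_1v=\sum_{u\in I}(Y_1)_{uu}v_u^2=0.
\]
Given $Y_0$, these diagonal entries are independent and equal $1$ with probability $2/3$. So this exception has probability at most $(2/3)^{d/2}$, and we discard it.

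Now $N_\m\ne0$ means that a left eigenvector of $A$ annihilates $e$. By \eqref{eq:A}, this eigenvector is $((\lambda-B)^{-1}X\eta v,\ \eta v)$. So the condition prescribes the value of $\rho^{\mathsf T}X\eta v$, where $\rho=(\lambda-B)^{-1}e\ne0$ is independent of $X$. Choose $w$ with $\rho_w\ne0$. The $w$th coordinate of $X\eta v$ is the sum of the $v_u$ with $X_{wu}\ne0$. It takes a prescribed value with probability at most $(3/4)^d$.

\emph{Case 2: $B$ has corank $1$ and $\lambda-Y$ is invertible.} We show that $\m$ is not bad. The eigenvector of $A$ is $v=(v_F,v_P)$, where $v_F$ is the eigenvector of $B$ and $v_P=(\lambda-Y)^{-1}X^{\mathsf T}v_F$. Let $\mathbf 1$ be the all-one vector of length $2k$. Modulo $2$,
\[
Q(v)=Q(v_F)+(\mathbf 1^{\mathsf T}v_P)^2.
\]
So $Q(v)=0$ prescribes the value of $v_F^{\mathsf T}Xz$, where $z=(\lambda-Y)^{-1}\mathbf 1\ne0$ is independent of $X$. Choose a pair site $u$ with $z_u\ne0$. For a suitable $\zeta\ne0$, each $X_{wu}z_u$ is, with probability at least $1/2$, a fair choice between $0$ and $\zeta$. The coordinates of $v_F$ span $\F_\m$ over $\F_2$, so the probability is at most $(3/4)^d$. \qed

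\subsection{The remaining ideals}

\begin{theorem}\label{thm:tight}
For every maximal ideal $\m$ and every $\epsilon>0$, there is $\ell$ such that $N_\m$ has length less than $\ell$ with probability at least $1-\epsilon-o(1)$.
\end{theorem}
\begin{proof}
We need two preliminary facts, each holding with probability as close to $1$ as we wish.

First, $\lambda-A$ becomes invertible after deleting one of boundedly many given sets of $O(1)$ sites. For odd $\m$ this is \eqref{eq:return}. For $2\in\m$, the coranks of $B$, $Y_0$ and their leading submatrices are bounded in probability, by \eqref{eq:odl} and \eqref{eq:last}. By \eqref{eq:odl} and (F3), each corank sequence is dominated, until it reaches $0$, by the recurrent chain that moves up from $c$ with probability $(5/8)^c$ and down otherwise. So each sequence visits $0$ within its last $O(1)$ steps.

Second, if $2\in\m$, then $N_\m/2N_\m$ has length at most some constant $\ell_0$. Indeed, a cyclic summand $\F_2[t]/(\varphi^{l'})$ of $B$ or $Y_0$ with $l'\ge2l$ contains a totally isotropic invariant subspace isomorphic to $\F_2[t]/(\varphi^l)$. So Lemma~\ref{lem:two} bounds the lengths of these summands, and the corank bounds their number. This bounds the multiplicity of $\varphi$ in the characteristic polynomial of $A$ modulo $2$.

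Fix one of the sets of sites, and suppose that its deletion leaves an invertible operator. Let $\OO$ be the completion of $\Z[t]$ at $\m$, and let $\Gamma$ now be the Gram matrix of the deleted coordinates. Eliminating the invertible block identifies the completion of $N_\m$ with the cokernel of a matrix $(\Theta\mid x)$ over $\OO$. Up to terms that depend only on the block of $A$ on the deleted sites, the symmetric matrix $\Gamma\Theta$ has entries $-\ip{b_j}{Rb_l}$ and $\Gamma x$ has entries $\ip{b_j}{Re}$.

Whether the length is at least $\ell$ depends only on $(\Theta,x)$ modulo $\m^\ell$, and hence only on $(\Gamma\Theta,\Gamma x)$ modulo $\m^{\ell+1}$. By Lemma~\ref{lem:schur} we may therefore, with negligible error, replace $(\Theta,x)$ by
\begin{equation}\label{eq:haar}
(\Theta+512\,\Gamma^{-1}Z,\ x+512\,\Gamma^{-1}z),
\end{equation}
where the symmetric matrix $Z$ and the vector $z$ are independent and Haar distributed over $\OO$. If $2\in\m$, this does not change the reduction modulo $2$.

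Let $\mathcal K$ be the compact set of all $(\Theta,x)$ with $\Gamma\Theta$ symmetric; if $2\in\m$, require also that the cokernel modulo $2$ have length at most $\ell_0$. We claim that, for each point of $\mathcal K$, the cokernel of \eqref{eq:haar} almost surely has finite length. This means that the matrix has full row rank at every non-maximal prime $\mathfrak q$ of $\OO$.

If $2\in\mathfrak q$, this holds by the definition of $\mathcal K$. For any other given $\mathfrak q$, each Haar entry in \eqref{eq:haar} is non-atomic modulo $\mathfrak q$. Exposing the diagonal entries shows that all principal minors of the square part are almost surely nonzero, so each lies in finitely many such $\mathfrak q$. By (F3), corank at least $2$ at $\mathfrak q$ requires some column to be orthogonal to the nonzero kernel of the complementary principal submatrix. This has probability $0$. At each of the finitely many primes with corank $1$, the last column almost surely restores full rank. This proves the claim.

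The probability that \eqref{eq:haar} gives length at least $\ell$ is a continuous function on $\mathcal K$, and it decreases to $0$ as $\ell\to\infty$. By Dini's theorem the convergence is uniform. Summing over the boundedly many sets of sites finishes the proof.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.} Let $\epsilon>0$. By Theorems~\ref{thm:odd} and~\ref{thm:two}, there is $K$ such that, with probability at least $1-\epsilon-o(1)$, we have $\det W\ne0$ and every bad $\m$ with $N_\m\ne0$ has $q(\m)\le K$. Apply Theorem~\ref{thm:tight} to these finitely many ideals. We obtain a constant $m$ that annihilates $N_\m$ for all bad $\m$, with probability at least $1-2\epsilon-o(1)$.

By Lemma~\ref{lem:level}, every self-converse $H$ with the generalized spectrum of $G$ is then obtained from a unitary $U$ with $4mU$ Gaussian integral. By Lemma~\ref{lem:bounded}, apart from an event of probability $o(1)$, every such $U$ is a permutation matrix. Since $\epsilon$ is arbitrary, Lemma~\ref{lem:model} gives the theorem for unlabeled graphs.

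A graph with $\det W\ne0$ has no nontrivial automorphism, so it occurs in exactly one pair $(\sigma,G)$. These graphs account for all but $o(1)$ of the pairs, and the labeled version follows. \qed

\section{Concluding remarks}

We have shown that almost all self-converse mixed graphs are determined by their generalized spectrum, in the sense of \cite{WQQW}. Together with Lemma~\ref{lem:model}, this shows that the self-converse mixed graphs of order $n$ have
\[
(1+o(1))\,2^{\binom n2}\sum_{0\le k\le n/2}\frac1{k!\,(n-2k)!}
\]
distinct generalized spectra. The proof gives no rate of convergence, because Theorem~\ref{thm:tight} uses compactness.

The assumption that $H$ is self-converse enters only in Lemma~\ref{lem:level}, where it makes $U$ real on $L_\tau$ and so forces three equations at each ideal in its denominator. Without it, a split prime in the denominator need only give an eigenvector orthogonal to $e$. That is two equations, too few for Proposition~\ref{prop:sieve}(c). Whether almost all mixed graphs are determined by their generalized spectrum up to isomorphism and reversal is not settled by our method.

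\end{document}
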